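# A SHORT PROOF OF THE GROWTH RATE THEOREM FOR A TYPED BRANCHING DIFFUSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Git, Harris and Harris [*Ann. Appl. Probab.* **17** (2007) 609–653] found the almost sure exponential growth rate of the number of particles lying beyond $-\gamma t$ in space and $\kappa\sqrt t$ in type in a branching diffusion with Ornstein–Uhlenbeck types and quadratic breeding. We give a short, self-contained proof of their theorem. The lower bound comes from one truncated second moment calculation, in which particles are weighted by an explicit space–time harmonic function. The upper bound comes from an explicit positive supermartingale. No large deviation theory is used, and nothing needs to be known about the limits of additive martingales.

## 1. Introduction

This article concerns a branching diffusion in which each particle carries a real-valued type that governs both its spatial variance and its breeding rate. The model is due to Harris and Williams [9]. The main theorem of Git, Harris and Harris [3, Theorem 3] describes how quickly its population grows in each part of the space–type plane. Our purpose is to prove that theorem using only the many-to-one lemma and textbook facts about diffusions.

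### 1.1. The branching model

Fix $a>0$, $r,\rho\ge0$ and $\theta>8r$. This is the high temperature regime of [3], where $a>0$ is implicit in the formula for the growth rate. Under $\mathbb P^{x,y}$, a single particle has position $\xi$ and type $\eta$ satisfying

$$d\xi_s=\sqrt a\,\eta_s\,dW_s,\qquad d\eta_s=\sqrt\theta\,dB_s-\frac\theta2\eta_s\,ds,\qquad(\xi_0,\eta_0)=(x,y),$$

where $B$ and $W$ are independent Brownian motions. The invariant density of $\eta$ is the standard normal density $\phi$. We write $\mathbb P^{x,y}[\,\cdot\,]$ for expectation, and similarly for other single-particle laws.

In the branching diffusion, particles move independently in this way. A particle of type $y$ splits at rate

$$R(y):=ry^2+\rho$$

into a first and a second child, both born at the position and type of the parent. We write $\mathbf P^{x,y}$ and $\mathbf E^{x,y}$ for the law and expectation of the system started from one particle at $(x,y)$, and $(\mathcal F_t)$ for its filtration.

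Let $N_t$ be the set of particles alive at time $t$. For $u\in N_t$ and $s\le t$, let $(X_u(s),Y_u(s))$ be the position and type of the ancestor of $u$ at time $s$. The *eldest line* of a particle is the line of descent that starts from it and passes to the first child at every fission. Along this line the motion is that of a single particle.

### 1.2. Earlier work

The lower bound in [3] has two phases. A large population is first built up along a spatial ray. This step relies on the uniform integrability of an additive martingale [9] and on a convergence theorem of Harris [7]. A few of these particles then make a rapid climb in type, whose probability is estimated by path optimization, a spine change of measure and a coupling. Hardy and Harris [6] gave another treatment of the large deviations of the climb, using spines and Varadhan's lemma. The upper bound in [3] requires the almost sure decay rate of a second family of martingales. We know of no other proof of the whole theorem.

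The argument below needs none of these results, but it owes several ideas to earlier work.

- The eigenfunctions in Section 2.1 come from [9]. The shape of the optimal type path and the domination of indicators by exponentials come from [3].
- Steering a particle along a chosen path by a change of measure is used in [3, 4]. Our steering factor is the classical exponential martingale of the Ornstein–Uhlenbeck process, which generates the Hermite martingales of the kind used in [7].
- Truncated second moments go back at least to Bramson [2]. The identity we use is a form of the many-to-two lemma [8], and is the averaged form of the spine decomposition [5, 11].
- The supermartingale is given by a Lyapunov function in the sense of [12]. Improving a positive probability by independent trials in subtrees is also a standard device.

The simplification lies in the choice of the two test functions, (6) and (14). The first handles both phases of [3] at once. The second makes the decay rate of the martingales unnecessary.

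## 2. Main result

### 2.1. Eigenfunctions

Let

$$\mathcal L:=\frac{ay^2}{2}\frac{\partial^2}{\partial x^2}+\frac\theta2\left(\frac{\partial^2}{\partial y^2}-y\frac{\partial}{\partial y}\right)+R(y).$$

Put $\lambda_{\min}:=-\sqrt{(\theta-8r)/(4a)}$. For $\lambda\in(\lambda_{\min},0]$ define

$$\mu:=\frac12\sqrt{\theta(\theta-8r-4a\lambda^2)},\qquad\psi^\pm:=\frac14\pm\frac{\mu}{2\theta},\qquad E_\lambda:=\rho+\theta\psi^-.$$

We suppress the dependence of $\mu$ and $\psi^\pm$ on $\lambda$. Note that $0\le\psi^-<\psi^+$, and that $\psi^\pm$ are the roots of $2\theta\psi^2-\theta\psi+r+a\lambda^2/2$. Differentiation therefore gives, for every real $\psi$,

$$\mathcal Le^{\lambda x+\psi y^2}=\bigl\{\rho+\theta\psi-2\theta(\psi-\psi^-)(\psi^+-\psi)y^2\bigr\}e^{\lambda x+\psi y^2}.\tag{1}$$

In particular, $e^{\lambda x+\psi^-y^2}$ is an eigenfunction with eigenvalue $E_\lambda$.

### 2.2. The growth rate in space and type

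For $\gamma,\kappa\ge0$, let

$$N_t(\gamma,\kappa):=\#\{u\in N_t:X_u(t)\le-\gamma t,\ Y_u(t)\ge\kappa\sqrt t\}$$

and

$$\Delta(\gamma,\kappa):=\min_{\lambda\in(\lambda_{\min},0]}\{E_\lambda+\lambda\gamma-\kappa^2\psi^+\}.\tag{2}$$

The expression in braces equals $\rho+(\theta-\kappa^2)/4+\lambda\gamma-\mu(\theta+\kappa^2)/(2\theta)$, and $(\lambda,\mu)$ lies on the ellipse $\mu^2+a\theta\lambda^2=\theta(\theta-8r)/4$. By the Cauchy–Schwarz inequality, the minimum is attained at the unique $\lambda\in(\lambda_{\min},0]$ for which

$$\gamma=-\frac{a\lambda}{2\mu}(\theta+\kappa^2),\tag{3}$$

and its value is

$$\Delta(\gamma,\kappa)=\rho+\frac{\theta-\kappa^2}{4}-\frac1{4a\theta}\sqrt{\theta(\theta-8r)\bigl(4a\theta\gamma^2+a^2(\theta+\kappa^2)^2\bigr)}.\tag{4}$$

**THEOREM 1** (Git, Harris and Harris). *Let $\gamma,\kappa\ge0$ and $x,y\in\mathbb R$. Then, $\mathbf P^{x,y}$-almost surely,*

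$$\lim_{t\to\infty}t^{-1}\log N_t(\gamma,\kappa)=\begin{cases}\Delta(\gamma,\kappa),&\text{if }\Delta(\gamma,\kappa)>0,\\-\infty,&\text{if }\Delta(\gamma,\kappa)<0.\end{cases}$$

Here is the idea of the lower bound. We weight the particles so that the total weight has constant mean, and so that a particle sampled according to its weight ends near $(-\gamma T,\kappa\sqrt T)$ at time $T$. The weight of that particle at each time $s\le T$ turns out to be at most about $e^{-\Delta s}$.

This one estimate is used twice. Integrated over $s$, it bounds a truncated second moment, so the target region carries weight of order one with probability bounded away from zero. At $s=T$, it shows that about $e^{\Delta T}$ particles are needed to carry that weight.

Section 3 contains the moment formulae. Section 4 deduces the almost sure lower bound from an estimate holding with positive probability, which is proved in Section 5. The upper bound is proved in Section 6, which is independent of Sections 4 and 5.

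## 3. Moment calculations

If $F$ is a functional of paths on $[0,t]$, we write $F(u)$ for its value on the ancestral path of $u\in N_t$, and simply $F$ for its value on $(\xi,\eta)$. The only result about branching processes that we quote is the following standard one; see [5] or [8, Section 4.1].

**LEMMA 2** (Many-to-one). *For every measurable $F\ge0$,*

$$\mathbf E^{x,y}\sum_{u\in N_t}F(u)=\mathbb P^{x,y}\Bigl[e^{\int_0^tR(\eta_s)\,ds}F\Bigr].\tag{5}$$

Fix $\lambda\in(\lambda_{\min},0]$ and a function of the form $m(s)=m(0)e^{\mu s}$. Our weight function is

$$h(s,x,y):=\exp\Bigl(\lambda x-E_\lambda s+\psi^+y^2-\frac\mu\theta\bigl(y-m(s)\bigr)^2\Bigr).\tag{6}$$

We abbreviate $h_u(s):=h(s,X_u(s),Y_u(s))$ and $H_s:=h(s,\xi_s,\eta_s)$.

Let $\mathbb Q^{x,y}$ be the law of $(\xi,\eta)$ started at $(x,y)$ when

$$\eta_s=m(s)+U_s,\qquad dU_s=\sqrt\theta\,d\tilde B_s-\mu U_s\,ds,\qquad d\xi_s=\sqrt a\,\eta_s\,d\tilde W_s+a\lambda\eta_s^2\,ds,\tag{7}$$

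with $\tilde B$ and $\tilde W$ independent Brownian motions. Thus the type is the deterministic path $m$ plus an ergodic Ornstein–Uhlenbeck process.

**LEMMA 3.** *For every measurable $F\ge0$,*

$$\mathbf E^{x,y}\sum_{u\in N_t}F(u)h_u(t)=h(0,x,y)\,\mathbb Q^{x,y}[F],\tag{8}$$

$$\mathbf E^{x,y}\sum_{u,v\in N_t}F(u)h_u(t)h_v(t)=h(0,x,y)\,\mathbb Q^{x,y}\Bigl[F\cdot\Bigl(H_t+\int_0^t2R(\eta_s)H_s\,ds\Bigr)\Bigr].\tag{9}$$

**PROOF.** Since $\psi^+-\psi^-=\mu/\theta$, we have

$$h=e^{\lambda x+\psi^-y^2-E_\lambda s}\,k,\qquad k(s,y):=\exp\Bigl(\frac\mu\theta\bigl(2m(s)y-m(s)^2\bigr)\Bigr).$$

By (1), the first factor is annihilated by $\partial_s+\mathcal L$. Using $2\theta\psi^--\theta/2=-\mu$ and $m'=\mu m$, we find

$$\frac{(\partial_s+\mathcal L)h}{h}=\frac{\partial_sk+\frac\theta2\partial_y^2k-\mu y\,\partial_yk}{k}=\frac{2\mu^2}{\theta}\bigl\{(my-m^2)+m^2-my\bigr\}=0.$$

By Itô's formula, $e^{\int_0^sR(\eta_w)dw}H_s/H_0$ is therefore the stochastic exponential of

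$$\int_0^s\lambda\sqrt a\,\eta_w\,dW_w+\int_0^s\sqrt\theta\Bigl(2\psi^-\eta_w+\frac{2\mu}\theta m(w)\Bigr)dB_w.$$

The integrands are affine in the Gaussian process $\eta$, whose mean and variance are bounded. By Jensen's inequality, Novikov's condition holds on all sufficiently short subintervals of $[0,t]$. Hence the exponential is a true martingale [10, Corollary 3.5.14].

By Girsanov's theorem, weighting $\mathbb P^{x,y}$ by this martingale gives $\xi$ the drift $a\lambda\eta^2$, and gives $\eta$ the drift $-\mu\eta+2\mu m=m'-\mu(\eta-m)$. This is (7), so (8) follows from (5).

The terms with $u=v$ in (9) give the term $H_t$, by (8). We group the remaining pairs according to their last common ancestor $w$. Suppose that $w$ splits at time $s\le t$. Given the past, its two subtrees are independent.

The sum of $h_v(t)$ over either subtree has conditional mean $h_w(s)$. This is (8) with $F\equiv1$, because a time shift of $h$ is a constant multiple of another function of the form (6). Let $\Phi_s(w)$ be the conditional mean of $\sum F(u)h_u(t)$ over the time-$t$ descendants of one particle that has the history of $w$ up to time $s$.

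Fissions occur at rate $R$, and either child may be the ancestor of $u$. So the terms with $u\ne v$ have total mean

$$\int_0^t\mathbf E^{x,y}\sum_{w\in N_s}2R(Y_w(s))h_w(s)\Phi_s(w)\,ds=\int_0^t\mathbf E^{x,y}\sum_{u\in N_t}2R(Y_u(s))h_u(s)\,F(u)h_u(t)\,ds,$$

where the equality is the branching property at time $s$. Applying (8) to the last integrand gives (9). $\square$

## 4. Proof of Theorem 1. Lower bound

We use the following estimate, whose proof is given in Section 5.

**THEOREM 4.** *Let $\gamma,\kappa>0$ and $0<\varepsilon<\min\{\kappa,\Delta(\gamma,\kappa)\}$. There exist $c\in(0,1)$ and $\delta,T_0>0$ such that, for all $T\ge T_0$ and $|y|\le1$, the following holds with $\mathbf P^{0,y}$-probability at least $c$. At every time $t\in[T,T+\delta]$, at least $c\,e^{(\Delta(\gamma,\kappa)-\varepsilon)T}$ particles $u\in N_t$ satisfy*

$$X_u(t)\le-(\gamma-2\varepsilon)T,\qquad Y_u(t)\ge(\kappa-2\varepsilon)\sqrt T.\tag{10}$$

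**PROOF OF THEOREM 1. LOWER BOUND.** Let $\gamma,\kappa\ge0$ with $\Delta(\gamma,\kappa)>0$. By (4), this forces $r+\rho>0$. Take $\varepsilon>0$ small enough that $\Delta':=\Delta(\gamma+3\varepsilon,\kappa+3\varepsilon)>\varepsilon$. Let $c,\delta,T_0$ be given by Theorem 4 for the pair $(\gamma+3\varepsilon,\kappa+3\varepsilon)$.

Let $(\xi,\eta)$ be the motion along the eldest line of the initial particle. Given this motion, the fissions on the line form a Poisson process of intensity $R(\eta_s)$. Let $\mathcal G$ be the $\sigma$-algebra generated by the motion and these fission times. Given $\mathcal G$, the second children born on the line start independent branching diffusions.

Let $\nu(s)$ count the fission times $\sigma\le s$ on the line for which $|\eta_\sigma|\le1$. The ergodic theorem for $\eta$ and the strong laws for the Poisson process and Brownian motion give, almost surely,

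$$\frac{\nu(s)}s\to\int_{-1}^1R(z)\phi(z)\,dz>0,\qquad\frac{\xi_s}{s}\to0.\tag{11}$$

For the second limit, note that $\xi-x$ is a Brownian motion run with the clock $a\int_0^s\eta_w^2\,dw\sim as$.

Let $n$ be an integer with $n\delta-\sqrt n\ge T_0$. For each fission time $\sigma$ counted by $\nu(\sqrt n)$, apply Theorem 4 with $T=n\delta-\sigma$ to the subtree of the second child, measuring time from $\sigma$ and position from $\xi_\sigma$. Given $\mathcal G$, the probability that all these trials fail is at most $(1-c)^{\nu(\sqrt n)}$. By (11), this is almost surely summable in $n$. The Borel–Cantelli lemma, applied conditionally on $\mathcal G$, shows that almost surely some trial succeeds for every large $n$.

By (11), we also have $\sup_{s\le\sqrt n}|\xi_s|\le\sqrt n$ for large $n$. Hence, for every large $n$, there is $T\in[n\delta-\sqrt n,n\delta]$ such that at each time $t\in[n\delta,(n+1)\delta]$ at least $c\,e^{(\Delta'-\varepsilon)T}$ particles satisfy

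$$X_u(t)\le\sqrt n-(\gamma+\varepsilon)T,\qquad Y_u(t)\ge(\kappa+\varepsilon)\sqrt T.$$

As $n\to\infty$, we have $T/t\to1$ and $\sqrt n/t\to0$ uniformly, so these particles are eventually all counted by $N_t(\gamma,\kappa)$. Therefore

$$\liminf_{t\to\infty}t^{-1}\log N_t(\gamma,\kappa)\ge\Delta(\gamma+3\varepsilon,\kappa+3\varepsilon)-\varepsilon\qquad\text{almost surely.}$$

Let $\varepsilon\downarrow0$ along a sequence and use the continuity of (4). $\square$

## 5. Proof of Theorem 4. The second moment estimate

Fix $\gamma,\kappa,\varepsilon$ as in Theorem 4, and write $\Delta=\Delta(\gamma,\kappa)$. Let $\lambda$ be the minimizer given by (3). For each $T>0$ we define $h$ and $\mathbb Q$ using

$$m(s):=\kappa\sqrt T\,e^{-\mu(T-s)}.$$

Writing $T=s+(T-s)$ and using $ve^{-2\mu v}\le1/(2\mu)$, we obtain

$$m(s)^2\le\kappa^2s+\frac{\kappa^2}{2\mu}\quad(0\le s\le T),\qquad m(T)^2=\kappa^2T.\tag{12}$$

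In particular, $m(0)$ is bounded uniformly in $T$.

Given a constant $K$, call a path $(\xi,\eta)$ on $[0,T]$ *good* if

- (i) $\bigl(1+2R(\eta_s)\bigr)H_s\le Ke^{-(\Delta-\varepsilon)s}$ for all $s\in[0,T]$;
- (ii) $\xi_T\le-(\gamma-\varepsilon)T$ and $|\eta_T-\kappa\sqrt T|\le\varepsilon\sqrt T$.

**LEMMA 5.** *There exist $K$ and $T_0$ such that $\mathbb Q^{0,y}(\text{the path is good})\ge1/2$ for all $T\ge T_0$ and $|y|\le1$.*

**PROOF.** Let $V$ solve $dV_s=\sqrt\theta\,d\tilde B_s-\mu V_s\,ds$ with $V_0=0$, and let $\beta$ be an independent Brownian motion. By (7), we can realize the laws $\mathbb Q^{0,y}$, for all $T$ and $y$ at once, by setting

$$U_s=V_s+(y-m(0))e^{-\mu s},\qquad\eta_s=m(s)+U_s,\qquad I_s=\int_0^s\eta_w^2\,dw,\qquad\xi_s=a\lambda I_s+\beta(aI_s).$$

In this proof, $o(s)$ denotes any quantity with the following property. For each $\alpha>0$ there is an almost surely finite random variable $C$ such that its absolute value is at most $\alpha s+C$, simultaneously for all $T>0$, $|y|\le1$ and $s\in[0,T]$.

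We use the standard almost sure limits

$$\frac{V_s^2}s\to0,\qquad\frac1s\int_0^sV_w^2\,dw\to\frac\theta{2\mu},\qquad\frac{\beta(s)}s\to0.$$

Put $U_s^*:=\sup_{w\le s}|U_w|$. Since $y-m(0)$ is uniformly bounded, the first two limits give

$$(U_s^*)^2=o(s),\qquad\int_0^sU_w^2\,dw=\frac{\theta s}{2\mu}+o(s).$$

For any $\alpha>0$ we have $m(s)U_s^*\le\alpha m(s)^2+(U_s^*)^2/\alpha$, so (12) gives $m(s)U_s^*=o(s)$. Moreover,

$$\int_0^sm(w)^2\,dw=\frac{m(s)^2-m(0)^2}{2\mu},\qquad\Bigl|\int_0^sm(w)U_w\,dw\Bigr|\le\frac{m(s)U_s^*}{\mu}.$$

Expanding $(m+U)^2$ now yields

$$\eta_s^2=m(s)^2+o(s),\qquad I_s=\frac{\theta s+m(s)^2}{2\mu}+o(s).$$

By (12), both quantities are at most a fixed multiple of $s$ plus $o(s)$. Hence $\log(1+2R(\eta_s))=o(s)$ and $\beta(aI_s)=o(s)$, and so

$$\xi_s=\frac{a\lambda}{2\mu}\bigl(\theta s+m(s)^2\bigr)+o(s).\tag{13}$$

Substitute these expressions into (6), and then use (12), (3) and (2) in turn:

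$$\begin{aligned}\log H_s&=\frac{a\lambda^2}{2\mu}\bigl(\theta s+m(s)^2\bigr)-E_\lambda s+\psi^+m(s)^2+o(s)\\&\le\Bigl(\frac{a\lambda^2}{2\mu}(\theta+\kappa^2)-E_\lambda+\kappa^2\psi^+\Bigr)s+o(s)\\&=\bigl(-\lambda\gamma-E_\lambda+\kappa^2\psi^+\bigr)s+o(s)=-\Delta s+o(s).\end{aligned}$$

At $s=T$, equations (13) and (3) give $\xi_T=-\gamma T+o(T)$. Also $(\eta_T-\kappa\sqrt T)^2=U_T^2=o(T)$.

There is thus one almost surely finite $C$ such that, for all $T>0$, $|y|\le1$ and $s\le T$,

$$\bigl(1+2R(\eta_s)\bigr)H_s\le Ce^{-(\Delta-\varepsilon)s},\qquad\xi_T\le-\gamma T+\frac{\varepsilon T}2+C,\qquad U_T^2\le\frac{\varepsilon^2T}2+C.$$

Choose $K>0$ so that $C\le K$ with probability at least $1/2$, and take $T_0=2K/\min\{\varepsilon,\varepsilon^2\}$. $\square$

**PROOF OF THEOREM 4.** Choose $\delta>0$ so that $(\kappa-\varepsilon)e^{-\theta\delta/2}>\kappa-2\varepsilon$. Call $u\in N_T$ *good* if its ancestral path is good. Call it *steady* if its eldest line satisfies (10) throughout $[T,T+\delta]$.

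We first check that, for large $T$, each good particle is steady with conditional probability at least $1/2$ given $\mathcal F_T$. Consider a single particle started from a point $(x',y')$ that satisfies the bounds in (ii).

- The process $\eta_s-y'e^{-\theta s/2}$ is continuous, and its law does not depend on the starting point. For $s\le\delta$, the term $y'e^{-\theta s/2}$ exceeds $(\kappa-2\varepsilon)\sqrt T$ by at least a fixed positive multiple of $\sqrt T$.
- Since $\mathbb P^{x',y'}[\eta_s^2]\le y'^2+1$, Doob's inequality gives
$$\mathbb P^{x',y'}\Bigl(\sup_{s\le\delta}|\xi_s-x'|>\varepsilon T\Bigr)\le\frac{a\delta(y'^2+1)}{\varepsilon^2T^2}=O(1/T).$$

So the probability of being steady tends to one, uniformly in $(x',y')$. We increase $T_0$ accordingly.

Now let $T\ge T_0$ and $|y|\le1$, and define

$$S:=\sum_{u\in N_T}h_u(T)\,\mathbf 1_{\{u\text{ is good and steady}\}}.$$

Put $h_0:=h(0,0,y)$. Since $m(0)$ is bounded, $h_0\ge c_0$ for some $c_0>0$ independent of $T$ and $y$. Conditioning on $\mathcal F_T$, and then using (8) and Lemma 5, we get

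$$\mathbf E^{0,y}S\ge\frac{h_0}{4}.$$

For the second moment, we drop the steadiness condition from one factor and both conditions from the other. Then (9) and (i) give

$$\mathbf E^{0,y}S^2\le h_0\,\mathbb Q^{0,y}\Bigl[\mathbf 1_{\{\text{good}\}}\Bigl(H_T+\int_0^T2R(\eta_s)H_s\,ds\Bigr)\Bigr]\le h_0K',\qquad K':=K+\frac K{\Delta-\varepsilon}.$$

By the Paley–Zygmund inequality,

$$\mathbf P^{0,y}\Bigl(S\ge\frac{h_0}8\Bigr)\ge\frac{(\mathbf E^{0,y}S)^2}{4\,\mathbf E^{0,y}S^2}\ge\frac{c_0}{64K'}.$$

By (i), each term of $S$ is at most $Ke^{-(\Delta-\varepsilon)T}$. On the event $\{S\ge h_0/8\}$ there are therefore at least $(c_0/(8K))\,e^{(\Delta-\varepsilon)T}$ steady particles in $N_T$. Their eldest lines are disjoint and satisfy (10) throughout $[T,T+\delta]$. The theorem follows with $c=\min\{1/2,\ c_0/(64K')\}$. $\square$

## 6. Proof of Theorem 1. Upper bound

Let $\gamma,\kappa\ge0$, and let $\lambda$ be the minimizer in (2). Fix $\psi\in(\psi^-,\psi^+)$ and $\varepsilon>0$. For a constant $C>0$, put

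$$f(s,x,y):=e^{\lambda x-(E_\lambda+\varepsilon)s}\bigl(e^{\psi y^2}+Ce^{\psi^-y^2}\bigr).\tag{14}$$

By (1), $(\partial_s+\mathcal L)f$ equals $e^{\lambda x-(E_\lambda+\varepsilon)s}$ times

$$\bigl\{\theta(\psi-\psi^-)-\varepsilon-2\theta(\psi-\psi^-)(\psi^+-\psi)y^2\bigr\}e^{\psi y^2}-\varepsilon Ce^{\psi^-y^2}.$$

The first term is negative for large $|y|$, so it is bounded above. The second is at most $-\varepsilon C$, since $\psi^-\ge0$. We may therefore fix $C$ so large that $(\partial_s+\mathcal L)f\le0$ everywhere.

By Itô's formula, $e^{\int_0^sR(\eta_w)dw}f(s,\xi_s,\eta_s)$ is then a positive local supermartingale, and hence a supermartingale, under every $\mathbb P^{x,y}$. By (5) and the branching property,

$$M_t:=\sum_{u\in N_t}f(t,X_u(t),Y_u(t))$$

is a positive $\mathbf P^{x,y}$-supermartingale. The maximal inequality shows that its supremum $M^*$ over rational times is almost surely finite. Every particle alive at time $t$ stays alive and moves continuously for a short while afterwards, so Fatou's lemma gives $M_t\le M^*$ for all real $t\ge0$.

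Since $\lambda\le0$ and $\psi>0$, each particle counted by $N_t(\gamma,\kappa)$ contributes at least $e^{-(E_\lambda+\varepsilon+\lambda\gamma-\kappa^2\psi)t}$ to $M_t$. Consequently, almost surely,

$$N_t(\gamma,\kappa)\le M^*\exp\bigl(\{\Delta(\gamma,\kappa)+\varepsilon+\kappa^2(\psi^+-\psi)\}t\bigr)\qquad\text{for all }t\ge0.$$

Letting $\varepsilon\downarrow0$ and $\psi\uparrow\psi^+$ along sequences, we obtain

$$\limsup_{t\to\infty}t^{-1}\log N_t(\gamma,\kappa)\le\Delta(\gamma,\kappa)\qquad\text{almost surely.}$$

If $\Delta(\gamma,\kappa)>0$, this matches the lower bound of Section 4. If $\Delta(\gamma,\kappa)<0$, the integer $N_t(\gamma,\kappa)$ tends to zero, so it vanishes for all large $t$. This completes the proof of Theorem 1. $\square$
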